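\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{One Formula for the Completeness of Interdiction, Min-Max Regret\\
and Two-Stage Problems in the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A meta-theorem of Grüne and Wulf locates many problems of bilevel and robust
optimization in the polynomial hierarchy. If a problem is NP-complete by a
reduction that embeds solutions element by element, then its interdiction variant
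is $\Sigma^p_2$-complete and its two-stage adjustable variant is
$\Sigma^p_3$-complete. If the reduction is tight, its min-max regret variant is
$\Sigma^p_2$-complete as well. The existing proofs treat the three variants
separately, each through its own hard version of satisfiability. We prove the
whole theorem from one formula and one short lemma. The lemma rests on the fact
that an $n$-element subset of a $2n$-element set is disjoint from exactly one
other $n$-element subset. The only result we use without proof is the completeness
of quantified satisfiability.
\end{abstract}

\section{Introduction}

Many problems in bilevel and robust optimization arise by adding an opponent to a
classical \emph{nominal problem}. Take the traveling salesman problem. In
\emph{interdiction}, one looks for a cheap set of edges that meets every short
tour. In \emph{min-max regret} optimization, the edge costs are only known to lie
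in intervals, and one looks for a tour that is close to optimal whatever they turn
out to be. In \emph{two-stage adjustable} optimization, one buys some edges, an
opponent raises a few prices, and then one completes the tour.

The first two questions have the form $\exists\forall$ and the third has the form
$\exists\forall\exists$, so they belong to the classes $\Sigma^p_2$ and
$\Sigma^p_3$. Completeness for these classes rules out efficiently constructible
integer programs of polynomial size, unless the polynomial hierarchy collapses
\cite{Woe}. Grüne and Wulf \cite{GW} proved completeness for a large class of
nominal problems at once. The purpose of this paper is to give a simpler proof of
their theorem.

\subsection{Literature overview}

\paragraph*{General area}
The three models are surveyed in \cite{SPG}, \cite{ABV} and \cite{YGH},
respectively. The first completeness results concerned individual problems, such
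as clique interdiction \cite{Rut}, knapsack interdiction \cite{CCLW}, min-max
regret knapsack \cite{DW}, and two-stage versions of TSP, vertex cover and
independent set \cite{GLW}. The idea of lifting whole families of NP-completeness
proofs to the second level goes back to Johannes \cite{Joh}.

\paragraph*{Closely related work}
The proof in \cite{GW} takes three steps for each of the three models. It shows
that a variant of \textsc{Sat} is hard, transfers the hardness to a combinatorial
or restricted variant of the nominal problem, and then passes to general costs.
Two of the three \textsc{Sat} reductions need a cheat-detection gadget, adapted
from Goerigk, Lendl and Wulf \cite{GLW}. The work has since been developed into
two full versions. Grüne, Johannes, Orlin and Wulf \cite{GJOW} extend interdiction
and adjustable optimization to any number of stages. Grüne, Orlin and Wulf
\cite{GOW} treat min-max regret, and reach maximization problems through a
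duality. Both papers keep the route through a separate \textsc{Sat} variant for
each model.

We borrow several devices from \cite{GW}: a variable that is added to every clause
as an escape, the observation that large regret can be made to require two
opposite choices, the scaling of the nominal costs in the regret problem, and
prohibitive costs for forbidden elements. Restricting to sets of one size in order
to make a condition monotone is the idea behind the slice functions of Berkowitz
\cite{Ber}. Cygan et al.\ \cite[Section~3.2]{Cyg} encode assignments by half-size
subsets in a reduction from \textsc{Sat} to \textsc{Hitting Set}. Counting by
clauses is also standard, see for example \cite{Sin}. Our contribution is to use
such an encoding to obtain one instance that serves all three models.

\subsection{Our contribution}

We give a self-contained proof of the following theorem. Its hypotheses are
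defined in Section~\ref{sec:framework}, and its problems in
Sections~\ref{sec:interdiction} to~\ref{sec:twostage}.

\begin{theorem}[Grüne and Wulf \cite{GW}]\label{thm:main}
Let $\Pi$ be an SSP-NP-complete problem.
\begin{enumerate}
\item[(a)] \textsc{Comb.\ Interdiction-$\Pi$} and \textsc{Interdiction-$\Pi$} are
$\Sigma^p_2$-complete.
\item[(b)] \textsc{Restricted Interval Min-Max Regret-$\Pi$} is
$\Sigma^p_2$-complete. If $\Pi$ is an LOP problem that is SSP-NP-complete by a
tight reduction, then so is \textsc{Interval Min-Max Regret-$\Pi$}.
\item[(c)] \textsc{Comb.\ Two-Stage Adjustable-$\Pi$} is $\Sigma^p_3$-complete. If
$\Pi$ is an LOP problem, then so is \textsc{Two-Stage Adjustable-$\Pi$}.
\end{enumerate}
\end{theorem}

The proof applies the hypothesis on $\Pi$ once, to one explicit formula. The
resulting instance has a property with three equivalent descriptions
(Lemma~\ref{lem:key}), and each part of the theorem reads off one of them. No
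min-max variant of \textsc{Sat}, no transfer theorem and no cheat detection is
needed. Nominal costs may have either sign, so maximization problems need no
separate treatment.

The hypothesis is verified in \cite{GW} for a list of classical problems,
including clique, vertex cover, knapsack and TSP. That list supplies applications
of Theorem~\ref{thm:main}. We neither use nor reprove it.

\subsection{Technical Overview}

The difficulty in interdiction is to make a blocking set represent a truth
assignment. The proof in \cite{GW} provides two elements for each variable and
expects exactly one of them to be blocked. A blocker might instead take both
elements of one pair and neither of another, and this has to be detected and
punished.

We use an encoding in which every choice is legal. Let $W$ have $2n$ elements, and
let \emph{every} $n$-subset of $W$ represent an assignment: some elements of $W$
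are the variables, and the others fill the set up to size $n$. We arrange that
each solution meets $W$ in exactly $n$ elements, which we call its trace. Blocking
$n$ elements of $W$ leaves only one possible trace, namely the complement. So all
solutions can be blocked if and only if some $n$-subset is missing among the
traces. Whether one is missing is a $\Sigma^p_2$-hard question.

We also arrange that all $n$-subsets containing one special element are traces.
Then the complement of a missing set is always a trace, so the blocker can be
taken from a solution. This is what min-max regret asks for. With intervals
$[0,1]$ on $W$ and cost $0$ elsewhere, a solution has regret less than $n$ exactly
when its trace meets every solution. Finally, the two-stage problem asks for a
first-stage choice after which no blocker exists, which adds one quantifier.

\section{Preliminaries}\label{sec:prelim}

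The class $\Sigma^p_k$ consists of the languages defined by $k$ alternating
quantifiers over strings of polynomial length, the first one existential, followed
by a polynomial-time test. Hardness refers to polynomial-time many-one reductions.
We identify a truth assignment with its set of true variables. We write
$c(A)=\sum_{e\in A}c(e)$, and $\one_A$ for the indicator function of a set $A$.

\begin{theorem}[Stockmeyer \cite{Sto}, Wrathall \cite{Wra}]\label{thm:qbf}
For a formula $\varphi$ in conjunctive normal form (CNF), deciding
$\exists Y\,\forall Z\ \neg\varphi(Y,Z)$ is $\Sigma^p_2$-complete, and deciding
$\exists X\,\forall Y\,\exists Z\ \varphi(X,Y,Z)$ is $\Sigma^p_3$-complete.
\end{theorem}

\section{Framework}\label{sec:framework}

In this section we recall the setting of \cite{GW}, construct the instance that is
used throughout, and prove the lemma about it.

\subsection{Nominal Problems and Their Reductions}

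\begin{definition}[SSP and LOP problems]
A \emph{subset search problem} (SSP problem) $\Pi=(\I,\U,\sol)$ assigns to each
instance $I\in\I$ a finite universe $\U(I)$ and a family
$\sol(I)\subseteq 2^{\U(I)}$ of \emph{solutions}. A \emph{linear optimization
problem} (LOP problem) assigns to $I$ a universe $\U(I)$, a family
$\F(I)\subseteq 2^{\U(I)}$ of \emph{feasible sets}, costs $d:\U(I)\to\Z$ and a
threshold $t\in\Z$. It is regarded as an SSP problem with
$\sol(I)=\{S\in\F(I): d(S)\le t\}$.
\end{definition}

We only consider problems in the class SSP-NP. That is, $\U(I)$ can be listed and
membership in $\sol(I)$ can be tested in polynomial time. For LOP problems, the
same is assumed for computing $d$ and $t$ and for testing membership in $\F(I)$.
The problem \textsc{Sat} is the SSP problem whose instances are CNF formulas. Its
universe is the set of literals, and its solutions are the sets of true literals
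of the satisfying assignments.

\begin{definition}[SSP reduction]
An \emph{SSP reduction} from $\Pi_0=(\I_0,\U_0,\sol_0)$ to $\Pi=(\I,\U,\sol)$
computes from $I_0\in\I_0$, in polynomial time, an instance $I\in\I$ and an
injection $f:\U_0(I_0)\to\U(I)$ such that
\begin{equation}\label{eq:ssp}
  \{f^{-1}(S): S\in\sol(I)\}=\sol_0(I_0).
\end{equation}
If $\Pi$ is an LOP problem, the reduction is \emph{tight} if, whenever
$\sol_0(I_0)\neq\emptyset$, all solutions of $I$ have cost exactly $t$. A problem
in SSP-NP is \emph{SSP-NP-complete} if \textsc{Sat} has an SSP reduction to it.
\end{definition}

Equation~\eqref{eq:ssp} is the condition of \cite{GW} with $f^{-1}$ applied to both
sides. It is preserved under composition. Hence a tight reduction from any
SSP-NP-complete problem yields a tight reduction from \textsc{Sat}. For the rest of
the paper, fix an SSP-NP-complete problem $\Pi$ and an SSP reduction from
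\textsc{Sat} to $\Pi$, chosen to be tight where tightness is assumed.

\subsection{One Formula for All Three Models}\label{sec:formula}

Let $\varphi(X,Y,Z)$ be a CNF formula, where $X$ may be empty, and let $n=|Y|+1$.
Take a set $P$ of $n$ new padding variables and one more new variable $s$. Then
$W=Y\cup P\cup\{s\}$ has $2n$ elements. Define
\[
  \psi=(\varphi\lor s)\ \land\ \chi ,
\]
where $\varphi\lor s$ is obtained by adding $s$ to every clause of $\varphi$, and
$\chi$ says that exactly $n$ variables of $W$ are true.

For completeness we write out $\chi$. Let $W=\{w_1,\dots,w_{2n}\}$, take new
variables $k_{i,j}$ for $0\le j\le i\le 2n$, and use the clauses
\[
  k_{0,0},\qquad
  k_{i-1,j}\land\overline{w}_i\to k_{i,j},\qquad
  k_{i-1,j}\land w_i\to k_{i,j+1},\qquad
  \overline{k}_{2n,j}\ \ (j\ne n),
\]
where the two implications range over $0\le j<i\le 2n$. Given $T\subseteq W$, the
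first three kinds of clauses force $k_{i,j}$ to be true for
$j=|T\cap\{w_1,\dots,w_i\}|$, by induction on $i$. They are satisfied if no other
$k_{i,j}$ is true. So $T$ extends to a satisfying assignment of $\chi$ if and only
if $|T|=n$.

Apply the fixed reduction to $\psi$, and call the resulting instance $I$. All of
this takes polynomial time. Identify each variable in $X\cup W$ with the image of
its positive literal, so that $X$ and $W$ are disjoint subsets of $\U(I)$. By
\eqref{eq:ssp}, the solutions of $I$ and the satisfying assignments of $\psi$ have
the same restrictions to $X\cup W$.

For $\alpha\subseteq X$, let $\sol_\alpha=\{S\in\sol(I): S\cap X=\alpha\}$, and
call the sets $S\cap W$ with $S\in\sol_\alpha$ the \emph{traces} of $\sol_\alpha$.
By the definition of $\psi$, for every $T\subseteq W$,
\begin{equation}\label{eq:trace}
  T\text{ is a trace of }\sol_\alpha
  \quad\Longleftrightarrow\quad
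  |T|=n\ \text{ and }\
  \bigl(s\in T\ \text{ or }\ \exists Z\ \varphi(\alpha,T\cap Y,Z)\bigr).
\end{equation}

\subsection{The Blocking Lemma}

We say that a set \emph{blocks} a family if it intersects every member of the
family.

\begin{lemma}\label{lem:key}
For every $\alpha\subseteq X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\exists Y\,\forall Z\ \neg\varphi(\alpha,Y,Z)$.
\item[(ii)] Some trace of $\sol_\alpha$ blocks $\sol_\alpha$.
\item[(iii)] Some $B\subseteq W$ with $|B|\le n$ blocks $\sol_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\beta\subseteq Y$ witness (i), and fill it up to an
$n$-element set $T$ with elements of $P$. By \eqref{eq:trace}, $T$ is not a trace,
while $W\setminus T$ is one because it contains $s$. Every trace has $n$ elements
and differs from $T$, so it intersects $W\setminus T$.

(ii)$\Rightarrow$(iii). Traces have $n$ elements.

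(iii)$\Rightarrow$(i). Choose an $n$-element set $T\subseteq W\setminus B$. It is
not a trace, since a solution with trace $T$ would avoid $B$. By
\eqref{eq:trace}, the assignment $T\cap Y$ witnesses (i).
\end{proof}

If $X=\emptyset$, then $\sol_\emptyset=\sol(I)$, and deciding (i) is
$\Sigma^p_2$-hard by Theorem~\ref{thm:qbf}. The next two sections use this case.

\section{Interdiction Problems}\label{sec:interdiction}

\begin{definition}[Interdiction]
The input of \textsc{Interdiction-$\Pi$} is an instance $I$, costs
$c:\U(I)\to\Z$ and $q\in\Z$. The question is whether some $B\subseteq\U(I)$ with
$c(B)\le q$ blocks $\sol(I)$. In \textsc{Comb.\ Interdiction-$\Pi$}, a set
$D\subseteq\U(I)$ is given instead of $c$, and $B$ must satisfy $B\subseteq D$ and
$|B|\le q$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Both questions have the form $\exists B\,\forall S$ followed by a polynomial-time
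test, so they are in $\Sigma^p_2$.

For hardness, use the instance $I$ of Section~\ref{sec:formula} with $X=\emptyset$
and put $q=n$. In the combinatorial version let $D=W$. In the cost version let
$c=1$ on $W$ and $c=n+1$ elsewhere. In both cases the question is statement (iii)
of Lemma~\ref{lem:key}, which is equivalent to (i).
\end{proof}

\section{Min-Max Regret Problems with Interval Uncertainty}\label{sec:regret}

\begin{definition}[Min-max regret]
For an LOP problem $\Pi$, the input of \textsc{Interval Min-Max Regret-$\Pi$} is an
instance $I$, integers $\underline c(e)\le\overline c(e)$ for $e\in\U(I)$, and
$q\in\Z$. The question is whether some $S\in\F(I)$ has regret
\[
  \max_{\underline c\le c\le\overline c}\
  \Bigl(c(S)-\min_{S'\in\F(I)}c(S')\Bigr)\ \le\ q .
\]
\textsc{Restricted Interval Min-Max Regret-$\Pi$} is defined for every SSP problem.
It has $\sol(I)$, assumed nonempty, in place of $\F(I)$, and all interval endpoints
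lie in $\{0,1\}$.
\end{definition}

Elements common to $S$ and $S'$ cancel in $c(S)-c(S')$. So the regret of $S$ is the
maximum over $S'$ of
\[
  \Delta(S,S')=\overline c(S\setminus S')-\underline c(S'\setminus S).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Both questions have the form $\exists S\,\forall S':\Delta(S,S')\le q$, so they are
in $\Sigma^p_2$.

For hardness, let $\Pi$ be an LOP problem with a tight reduction, and use the
instance $I$ of Section~\ref{sec:formula} with $X=\emptyset$. It has solutions by
\eqref{eq:trace}. By tightness they all have cost $t$, and all other feasible sets
have cost at least $t+1$. Put
\[
  \underline c=n\,d,\qquad \overline c=n\,d+\one_W,\qquad q=n-1,
\]
so that
\[
  \Delta(S,S')=n\bigl(d(S)-d(S')\bigr)+|(S\cap W)\setminus S'| .
\]
If a feasible set $S$ is not a solution, any solution $S'$ gives
$\Delta(S,S')\ge n>q$. Now let $S$ be a solution, so that $|S\cap W|=n$. If $S'$ is
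not a solution, then $\Delta(S,S')\le -n+n\le q$. If $S'$ is a solution, then
$\Delta(S,S')\le q$ holds exactly when $S\cap W$ intersects $S'$. Thus the feasible
sets of regret at most $q$ are the solutions whose trace blocks $\sol(I)$. Their
existence is statement (ii) of Lemma~\ref{lem:key}, which is equivalent to (i).

For the restricted version, regard the SSP problem $\Pi$ as an LOP problem with
$\F=\sol$, $d=0$ and $t=0$. Every SSP reduction to it is tight, and the intervals
above have endpoints in $\{0,1\}$. So the same reduction applies.
\end{proof}

\section{Two-Stage Adjustable Problems}\label{sec:twostage}

\begin{definition}[Two-stage adjustable problems]
For an LOP problem $\Pi$, the input of \textsc{Two-Stage Adjustable-$\Pi$} is an
instance $I$, costs $c_1,\underline c_2,\overline c_2:\U(I)\to\Z$ and integers
$\Gamma$ and $q$. For $B\subseteq\U(I)$, let $c_B$ equal $\overline c_2$ on $B$ and
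$\underline c_2$ elsewhere. The question is whether
\begin{multline*}
  \exists S_1\subseteq\U(I)\quad
  \forall B\subseteq\U(I),\ |B|\le\Gamma\quad
  \exists S_2\subseteq\U(I)\setminus S_1:\\
  S_1\cup S_2\in\F(I)\ \text{ and }\ c_1(S_1)+c_B(S_2)\le q .
\end{multline*}
\textsc{Comb.\ Two-Stage Adjustable-$\Pi$} is defined for every SSP problem. Its
input is $I$, disjoint sets $U_1,D\subseteq\U(I)$ and $\Gamma\ge0$. The question is
whether
\begin{multline*}
  \exists S_1\subseteq U_1\quad
  \forall B\subseteq D,\ |B|\le\Gamma\quad
  \exists S_2\subseteq\U(I)\setminus U_1:\\
  S_1\cup S_2\in\sol(I)\ \text{ and }\ S_2\cap B=\emptyset .
\end{multline*}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Both questions are in $\Sigma^p_3$ by their form.

For hardness, use the instance $I$ of Section~\ref{sec:formula} for a formula
$\varphi(X,Y,Z)$, and put $U_1=X$, $D=W$ and $\Gamma=n$. A first-stage choice
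$S_1=\alpha$ succeeds if and only if every $B\subseteq W$ with $|B|\le n$ is avoided
by some member of $\sol_\alpha$. This is the negation of statement (iii) of
Lemma~\ref{lem:key}, so it is equivalent to
$\forall Y\,\exists Z\ \varphi(\alpha,Y,Z)$. Hence the combinatorial instance is a
yes-instance if and only if $\exists X\,\forall Y\,\exists Z\ \varphi$, and
Theorem~\ref{thm:qbf} gives $\Sigma^p_3$-hardness.

For the cost version, keep $\Gamma=n$, let $M=1+|t|+\sum_{e\in\U(I)}|d(e)|$, and
put
\[
  c_1=d+M\one_{\U(I)\setminus X},\qquad
  \underline c_2=d+M\one_X,\qquad
  \overline c_2=d+M\one_{X\cup W},\qquad q=t .
\]
For disjoint sets $S_1,S_2$ with union $S\in\F(I)$, we have
\[
  c_1(S_1)+c_B(S_2)
  =d(S)+M\bigl(|S_1\setminus X|+|S_2\cap X|+|S_2\cap B\cap W|\bigr).
\]
Since $d(S)+M>t$, this is at most $t$ exactly when $S\in\sol(I)$, $S_1\subseteq X$,
and $S_2$ avoids both $X$ and $B\cap W$. As $B$ varies, $B\cap W$ runs through all
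subsets of $W$ of size at most $n$. So the question is the same as in the
combinatorial version.
\end{proof}

The corresponding step in \cite{GW} gives forbidden elements the cost $t+1$. That
excludes them when $d\ge0$, but not in general. The surcharge $M$ also covers the
negative costs by which maximization problems are modelled.

\section{Conclusion}

All three parts of the meta-theorem come down to one question: does some
$n$-subset of a $2n$-element set fail to be the trace of a solution? Interdiction
asks for the complement of such a set. Min-max regret asks for a solution whose
trace is that complement. Two-stage optimization asks for a first stage after
which no such set exists.

We have not treated the extensions to arbitrarily many stages in \cite{GJOW}, and
it would be interesting to know whether the same encoding shortens their proofs.
Tightness entered our argument only in Section~\ref{sec:regret}, and we do not
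know whether it can be dropped there.

\end{document}
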